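\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, esint, enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[equation]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Oblique derivative problem in Lipschitz domains]
{On the oblique derivative problem in Lipschitz domains with vector fields of vanishing mean oscillation}
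\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a harmonic function in a bounded Lipschitz domain in $\bR^n$, $n\ge 3$, is constant if the nontangential maximal function of its gradient is square integrable and its derivative along a continuous transversal vector field vanishes almost everywhere on the boundary.
This settles the uniqueness question for the oblique derivative problem of A.~P.~Calder\'on, and removes the H\"older condition from a theorem of G.~C.~Verchota (Rev. Mat. Iberoam. 23:201--212, 2007).
We also allow discontinuous fields of vanishing mean oscillation.
For all these fields we prove that there is exactly one compatibility condition, that it is given by a positive reverse H\"older weight, and that the problem is well posed in this sense in $L^p$ if and only if the Dirichlet problem is solvable in $L^p$.
\end{abstract}
\maketitle

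\section{Introduction and main results}
Throughout the paper, $\Omega\subset\bR^n$, $n\ge 3$, is a bounded Lipschitz domain with boundary $\Sigma$, surface measure $\sigma$, and inward unit normal $\nu$.
Its Lipschitz constant may be arbitrarily large.
We consider a measurable vector field $\beta=(\beta^1,\ldots,\beta^n)$ on $\Sigma$ which is transversal, in the sense that
\begin{equation}\label{oblique}
\abs{\beta}=1,\quad \beta\cdot\nu\ge\mu\quad\text{a.e. on }\Sigma
\end{equation}
for some $\mu\in(0,1]$.
We say that $\beta$ is of vanishing mean oscillation (VMO) if
\[
\omega_\beta(r):=\sup_{x\in\Sigma}\fint_{\Sigma(x,r)}\abs{\beta-\bar\beta_{x,r}}\,d\sigma\to0\quad\text{as }r\to0,
\]
where $\Sigma(x,r)=\Sigma\cap B(x,r)$ and $\bar\beta_{x,r}$ is the mean of $\beta$ over $\Sigma(x,r)$.
Every continuous field has this property.

For $1<p<\infty$, let $\cH^p$ be the space of harmonic functions $u$ in $\Omega$ such that the nontangential maximal function $N(Du)$ belongs to $L^p=L^p(\Sigma)$.
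The gradient of such a function has a nontangential limit almost everywhere.
Given $g\in L^p$, we study the oblique derivative problem
\begin{equation}\label{problem}
u\in\cH^p,\qquad \beta\cdot Du=g\quad\text{a.e. on }\Sigma.
\end{equation}
If the domain and the field are smooth, Hopf's lemma shows that solutions are unique up to a constant, and $g$ is then subject to a single compatibility condition.
The question is whether this remains true for \eqref{problem}.

Let us recall what is known.
For continuous $\beta$, Calder\'on \cite{Cal85} solved \eqref{problem} with $p$ close to $2$, provided that $g$ satisfies finitely many linear conditions.
Kenig and Pipher \cite{KP88} extended his theorem to all larger exponents; see also Pipher \cite{Pi87}, and Brown \cite{Br89} for the heat equation.
The Fredholm theory does not determine the number of these conditions or the null space.
The uniqueness theorems of Nadirashvili \cite{Na83} and Lieberman \cite{Li87} do not apply directly, since they use the boundary condition at every point, and omitting even one point can destroy uniqueness \cite{Li99}.
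Verchota proved that null solutions in $\cH^2$ are constant if $\beta$ is H\"older continuous \cite{Ve07a}, or if $\beta$ is continuous and $n=2$ \cite{Ve07b}.
The latter paper also contains nonconstant null solutions for $p<2$ and for certain discontinuous fields.
To our knowledge, the case of Calder\'on's original hypothesis has remained open for $n\ge3$.
Hofmann, Mitrea, and Taylor \cite{HMT15} treated the oblique derivative problem by a symbol calculus with VMO coefficients, under the additional assumption that $\nu$ itself is in VMO.
For $W^{2,p}$ estimates with H\"older fields and small Lipschitz constants, see Dong and Li \cite{DL18}.

To state our results we need the range of solvability of the Dirichlet problem.
Let $P^X$ be the Poisson kernel of $\Omega$ with pole $X$, and let $d(X)=\dist(X,\Sigma)$.
For $1<s<\infty$ and $s'=s/(s-1)$, solvability of the Dirichlet problem in $L^s$ is equivalent to
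\begin{equation}\label{Ds}
\norm{P^X}_{L^{s'}}\le C d(X)^{-(n-1)/s},\quad\forall X\in\Omega.
\end{equation}
The exponents $s$ with this property form an open interval $(p_0,\infty)$, where $p_0=p_0(\Omega)\in[1,2)$; see \cite{Da77, Da79, Ke94}.
If $\Omega$ is $C^1$ or convex, then $p_0=1$.

\begin{condition}\label{cond}
The field $\beta$ satisfies \eqref{oblique} and is of vanishing mean oscillation.
\end{condition}

\begin{theorem}\label{thm-main}
Assume Condition~\ref{cond}.
There is a function $k\ge0$ on $\Sigma$ with $\int_\Sigma k\,d\sigma=1$ such that, for every $p\in(p_0,\infty)$, we have $k\in L^{p'}$ and the following hold.
\begin{enumerate}[\rm(i)]
\item If $u\in\cH^p$ and $\beta\cdot Du=0$ a.e. on $\Sigma$, then $u$ is constant.
\item For $g\in L^p$, the problem \eqref{problem} has a solution if and only if $\int_\Sigma gk\,d\sigma=0$.
The solution satisfies $\norm{N(Du)}_{L^p}\le C\norm{g}_{L^p}$, where $C=C(\Omega,\beta,p)$.
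\end{enumerate}
\end{theorem}

The function $k$ satisfies the same reverse H\"older inequalities as the Poisson kernel.

\begin{theorem}\label{thm-weight}
Assume Condition~\ref{cond}.
Then $k>0$ a.e., the measure $k\,d\sigma$ is doubling, and for every $p\in(p_0,\infty)$,
\[
\left(\fint_{\Sigma(x,r)}k^{p'}\,d\sigma\right)^{1/p'}\le C\fint_{\Sigma(x,r)}k\,d\sigma,\quad\forall x\in\Sigma,\quad 0<r\le\diam\Omega.
\]
\end{theorem}

\begin{corollary}\label{cor-sign}
Assume Condition~\ref{cond} and let $p>p_0$.
If $u\in\cH^p$ and $\beta\cdot Du\ge0$ a.e. on $\Sigma$, then $u$ is constant.
\end{corollary}

The range of exponents in Theorem~\ref{thm-main} is exact for each domain and each field.

\begin{theorem}\label{thm-sharp}
Assume Condition~\ref{cond} and let $1<p<\infty$.
Suppose that \eqref{problem} with $g=0$ has only constant solutions, and that the data for which \eqref{problem} is solvable form a subspace of codimension one in $L^p$.
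Then $p>p_0$.
\end{theorem}

\begin{remark}
A continuous field, frozen at a point, is transversal in a neighborhood of that point.
A VMO field, frozen near its mean on a small ball, is transversal only outside a set of small measure, and $\Sigma$ need not be a graph in the frozen direction.
We therefore estimate the oscillation of $Du$ first in measure, on a sawtooth domain built over the good points, and then in $L^1$.
The resulting inequality (Proposition~\ref{prop-key}) gives both the $L^p$ bounds and a minimum principle for boundary conditions that hold almost everywhere, analogous to Bony's principle \cite{Bo67} for equations that hold almost everywhere.

Several of the devices we use are known.
Recovering all derivatives from the oblique one by integrating along its direction goes back to Stein \cite{St70}, and it appears for oblique derivative problems in \cite{KP88, Sa95, DLK20}.
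Measuring the oscillation of the solution in a weak norm, after freezing coefficients at their means, is a technique of Dong and Kim \cite{DK17} and of Dong, Lee, and Kim \cite{DLK20}.
The passage from mean oscillation estimates to $L^p$ estimates follows Krylov \cite{Kr07}, and our selection of good points resembles that of Semmes \cite{Se91}.
\end{remark}

Section~\ref{sec-pre} contains the notation, the classical results that we quote, and three lemmas on the frozen field.
Theorem~\ref{thm-main} is proved in Section~\ref{sec-main}, Theorem~\ref{thm-weight} and Corollary~\ref{cor-sign} in Section~\ref{sec-weight}, and Theorem~\ref{thm-sharp} in Section~\ref{sec-sharp}.

\section{Preliminaries}\label{sec-pre}
\subsection{Notation and definitions}
Condition~\ref{cond} is assumed from now on.
Integrals over subsets of $\Sigma$ are taken with respect to $\sigma$, and $\norm{\cdot}_p$ is the norm of $L^p(\Sigma)$.
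Constants $C$, and those implicit in $\lesssim$ and $\simeq$, may depend on $\Omega$, $\beta$, and the exponents involved.
Any further dependence is displayed.
We put
\[
r_*=\diam\Omega,\quad c_0=\mu/4,\quad \Lambda=4/c_0,\quad K=8\Lambda.
\]
For $x\in\Sigma$ and $0<r\le r_*$, we have $\sigma(\Sigma(x,r))\simeq r^{n-1}$.
We fix points $A_r(x)\in\Omega$ and $A_r^-(x)\notin\overline\Omega$ in $B(x,r)$ whose distances to $\Sigma$ are comparable to $r$.

The nontangential regions are
\[
\Gamma_a(x)=\{X\in\Omega:\abs{X-x}<a\,d(X)\}.
\]
We fix a large aperture $a>\Lambda$ and write $\Gamma(x)=\Gamma_a(x)$ and $Nv(x)=\sup_{\Gamma(x)}\abs{v}$.
The space $\cH^p$ does not depend on this choice.
For a unit vector $e$ and $t>0$, we note that
\begin{equation}\label{incone}
B(x+te,c_0t)\subset\Omega\quad\Longrightarrow\quad B(x+te,\tfrac12c_0t)\subset\{X\in\Gamma(x):\tfrac12 t<\abs{X-x}<2t\}.
\end{equation}
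For $u\in\cH^p$, the letter $h$ always denotes the nontangential limit of $Du$ on $\Sigma$.

By $M$ we denote the uncentered maximal operator over surface balls, and $M_qf=(M\abs{f}^q)^{1/q}$.
We also use
\[
f^\#_\rho(z)=\sup\left\{\fint_{\Sigma(x,r)}\abs{f-\bar f_{x,r}}: x\in\Sigma,\ r\le\rho,\ z\in\Sigma(x,r)\right\}.
\]

The mean of $\abs{\beta(y)-\beta(z)}$ over $y,z\in\Sigma(x,r)$ is at most $2\omega_\beta(r)$.
Hence we can fix a \emph{unit} vector $e_{x,r}$ with $\fint_{\Sigma(x,r)}\abs{\beta-e_{x,r}}\le2\omega_\beta(r)$.
For each fixed $L\ge1$, the triangle inequality gives
\begin{equation}\label{frozen}
\sup_{x\in\Sigma}\ \sup_{r/L\le\rho\le Lr}\fint_{\Sigma(x,\rho)}\abs{\beta-e_{x,r}}\le C(L)\bigl(\omega_\beta(r)+\omega_\beta(Lr)\bigr)\to0\quad\text{as }r\to0.
\end{equation}
Finally, we set $X_{x,r}=x+Kr\,e_{x,r}$.

\subsection{Some preliminary lemmas}
The first three lemmas are classical.

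\begin{lemma}\label{lem-poisson}
Let $s>p_0$.
\begin{enumerate}[\rm(i)]
\item If $v$ is harmonic in $\Omega$ and $Nv\in L^s$, then $v$ has a nontangential limit a.e., and $v(X)=\int_\Sigma vP^X$.
\item There is $\gamma=\gamma(\Omega)>0$ such that, with
\[
\tau(f;x,r):=\sum_{j=0}^\infty2^{-j\gamma}\left(\fint_{\Sigma(x,2^jr)}\abs{f}^s\right)^{1/s},
\]
we have, for every aperture $a'$,
\begin{equation}\label{tail}
\int_\Sigma\abs{f}P^X\le C(a')\,\tau(f;x,\abs{X-x}),\quad\forall X\in\Gamma_{a'}(x).
\end{equation}
In particular, $Nv\lesssim M_s(v|_\Sigma)$ for $v$ as in {\rm(i)}.
\item For every $\varepsilon>0$ there is $\eta>0$ with the following property.
If $0<r\le r_*$, $E\subset\Sigma(x,8r)$, and $\int_EP^{A_r(x)}\le\eta$, then $\sigma(E)\le\varepsilon\,\sigma(\Sigma(x,8r))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) and (iii), see \cite{Da77, Da79, JK82} and \cite[Chapter~1]{Ke94}.
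For (ii), let $\rho=\abs{X-x}$.
The contribution of $\Sigma(x,16\rho)$ is estimated by \eqref{Ds}.
For $j\ge5$, the Poisson integral of the restriction of $\abs f$ to $\Sigma(x,2^j\rho)\setminus\Sigma(x,2^{j-1}\rho)$ is nonnegative and vanishes on $\Sigma(x,2^{j-1}\rho)$.
By the boundary H\"older and Carleson estimates \cite{JK82}, its value at $X$ is at most $C2^{-j\gamma}$ times its value at $A_{2^{j-2}\rho}(x)$.
We apply \eqref{Ds} at the latter point and sum in $j$.
\end{proof}

Since $\sigma$ is doubling, we have
\begin{equation}\label{shift}
\tau(f;x,\rho)\le C(L)\,\tau(f;x_0,r)\quad\text{if}\quad r/L\le\rho\le Lr,\quad\abs{x-x_0}\le Lr.
\end{equation}

Let $\Phi$ be the fundamental solution, normalized by $\Delta\Phi=\delta$, and let
\[
Sf(X)=\int_\Sigma\Phi(X-y)f(y)\,d\sigma(y),\qquad Rf(x)=\mathrm{p.v.}\int_\Sigma D\Phi(x-y)f(y)\,d\sigma(y).
\]

\begin{lemma}\label{lem-layer}
\begin{enumerate}[\rm(i)]
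\item For $1<p<\infty$, the operator $R=(R_1,\ldots,R_n)$ is bounded on $L^p$, and $\norm{N(DSf)}_p\lesssim\norm f_p$.
The nontangential limits of $DSf$ from inside and outside $\Omega$ are $R^+f$ and $R^-f$, where $R^\pm f=\pm\frac12\nu f+Rf$.
The adjoint of $R_j^+$ is $-R_j^-$.
\item For $1<p\le2$, the map $S:L^p\to\cH^p$ is bijective, and
\[
\norm f_p\simeq\norm{N(DSf)}_p+\Bigl\lvert\int_\Sigma Sf\Bigr\rvert.
\]
The operator $\nu\cdot R^+$ is Fredholm of index zero on $L^2$.
\item If $b$ is bounded and in VMO, then the commutator $[b,R_j]$ is compact on $L^p$ for $1<p<\infty$.
\end{enumerate}
\end{lemma}

For (i) see \cite{CMM82, Ve84}.
For (ii) see \cite{Ve84}, and \cite{Mi97} if $\Sigma$ is not connected.
For (iii) see \cite{Uc78} and \cite[Section~2.4]{HMT10}; this part is used only in Section~\ref{sec-sharp}.

\begin{lemma}\label{lem-fs}
There are $K_0\ge1$ and $r_0>0$, depending only on $\Omega$, with the following property.
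Let $1<\ell<\infty$, let $w$ be a weight with $Mw\le\kappa w$, and let $f\in L^\ell(\Sigma,w)$.
Then, for $x\in\Sigma$ and $r\le r_0$,
\[
\norm{f-\bar f_{x,r}}_{L^\ell(\Sigma(x,r),w)}\le C(\kappa)\norm{f^\#_{K_0r}}_{L^\ell(\Sigma(x,K_0r),w)}.
\]
Moreover, $\norm{Mf}_{L^\ell(\Sigma,w)}\le C(\kappa)\norm{f}_{L^\ell(\Sigma,w)}$.
\end{lemma}

The first inequality is the weighted Fefferman--Stein theorem on a cube in $\bR^{n-1}$, written in graph coordinates.
The second is the weighted maximal theorem.
See \cite{FS72} and \cite[Section~2]{DK18}.

We now turn to the frozen field.
In the next lemma, $\tau$ is formed with the exponent $s$.

\begin{lemma}\label{lem-error}
Let $p_0<s<q$.
There is a function $\vartheta$ with $\vartheta(r)\to0$ as $r\to0$ such that, for all $x\in\Sigma$ and $f\in L^q(\Sigma;\bR^n)$,
\[
\tau\bigl((\beta-e_{x,r})\cdot f;x,r\bigr)\le\vartheta(r)\sup_{\rho\ge r}\left(\fint_{\Sigma(x,\rho)}\abs f^q\right)^{1/q}.
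\]
\end{lemma}
\begin{proof}
Since $\abs{\beta-e_{x,r}}\le2$, H\"older's inequality gives the estimate with
\[
\vartheta(r)=2\sum_{j=0}^\infty2^{-j\gamma}\sup_{x\in\Sigma}\left(\fint_{\Sigma(x,2^jr)}\abs{\beta-e_{x,r}}\right)^{\frac1s-\frac1q}.
\]
This tends to zero by \eqref{frozen} and dominated convergence.
\end{proof}

\begin{lemma}\label{lem-geom}
There is $\delta_0=\delta_0(\Omega,\mu)>0$ such that if $x\in\Sigma$, $0<t\le r_*$, $\abs e=1$, and
\[
\fint_{\Sigma(x,2t)}\abs{\beta-e}\le\delta_0,
\]
then $B(x+te,c_0t)\subset\Omega$.
\end{lemma}
\begin{proof}
Suppose that some $Z\in B(x+te,c_0t)$ is not in $\Omega$.
Since $\Omega$ is Lipschitz, there are balls
\[
B(Y_1,ct)\subset\Omega\cap B(x,c_0t),\qquad B(Y_2,ct)\subset B(Z,c_0t)\setminus\overline\Omega,
\]
where $c=c(\Omega,\mu)>0$.
The vector $b=Y_2-Y_1$ satisfies $\abs{b-te}\le3c_0t$, and so
\[
b\cdot\nu\ge t\bigl(\mu-3c_0-\abs{\beta-e}\bigr)\ge-t\abs{\beta-e}\quad\text{a.e. on }\Sigma.
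\]
Take $\zeta\in C_c^\infty(B(Y_1,ct))$ with $0\le\zeta\le1$ and $\int\zeta\gtrsim t^n$, and let
\[
I(\theta)=\int_\Omega\zeta(Y-\theta b)\,dY,\quad0\le\theta\le1.
\]
The integrand is supported in $B(x,(1+4c_0)t)\subset B(x,2t)$.
By the divergence theorem,
\[
I'(\theta)=\int_\Sigma\zeta(y-\theta b)\,b\cdot\nu(y)\,d\sigma(y)\ge-t\int_{\Sigma(x,2t)}\abs{\beta-e}\ge-C\delta_0t^n.
\]
But $I(0)\gtrsim t^n$ and $I(1)=0$, which is impossible if $\delta_0$ is small.
\end{proof}

By \eqref{frozen} and Lemma~\ref{lem-geom}, for each $L\ge1$ and all sufficiently small $r$ (depending on $L$), we have
\begin{equation}\label{ray}
B(x+te_{x,r},c_0t)\subset\Omega,\quad\forall x\in\Sigma,\quad r/L\le t\le Lr.
\end{equation}
In particular, $X_{x,r}\in\Omega$ for small $r$.

The last lemma is a Rellich estimate (cf. \cite{JK81}) on a sawtooth domain.

\begin{lemma}\label{lem-saw}
Let $u\in\cH^p$ for some $p>1$, and let $x_0\in\Sigma$, $r>0$, $\abs e=1$, and $m\ge0$.
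Let $F\subset\Sigma(x_0,r)$ be a nonempty compact set such that, for all $x\in F$ and $0<t\le(K+1)r$,
\[
B(x+te,c_0t)\subset\Omega\quad\text{and}\quad\abs{e\cdot Du}\le m\ \text{ in }B(x+te,\tfrac12c_0t).
\]
Put $X_0=x_0+Kre$, $\xi=Du(X_0)$, and
\[
V=\sup\bigl\{\abs{Du(X_0+z)-\xi}:z\cdot e=0,\ \abs z<2r\bigr\}.
\]
Then $\int_F\abs{h-\xi}^2\le Cr^{n-1}(m^2+V^2)$.
\end{lemma}
\begin{proof}
Choose coordinates $y=(y',y^n)$ with $x_0=0$ and $e=e_n$, and define
\[
\varphi(y')=\min_{x\in F}\bigl(x^n+\Lambda\abs{y'-x'}\bigr),\qquad\cD=\{\abs{y'}<2r,\ \varphi(y')<y^n\le Kr\}.
\]
The function $\varphi$ is $\Lambda$-Lipschitz, and $-r\le\varphi\le4\Lambda r<Kr$ for $\abs{y'}<2r$.
Let $y\in\cD$, let $x\in F$ attain the minimum defining $\varphi(y')$, and put $t=y^n-x^n$.
Then
\[
0<y^n-\varphi(y')\le t\le(K+1)r,\qquad\abs{y-(x+te)}=\abs{y'-x'}<t/\Lambda=\tfrac14c_0t.
\]
Thus $B(y,\frac14c_0t)\subset B(x+te,\frac12c_0t)$.
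It follows that $\cD\subset\Omega$, so that $\xi$ and $V$ are well defined, and that
\begin{equation}\label{saw1}
\abs{D_nu(y)}\le m,\qquad\abs{DD_nu(y)}\le\frac{Cm}{y^n-\varphi(y')},\quad\forall y\in\cD.
\end{equation}
Each $x\in F$ satisfies $\varphi(x')\le x^n$ and $x\notin\cD$.
Hence $F$ lies on the graph of $\varphi$.

Let $\tilde u=u-\xi\cdot y$.
Since $X_0\in\cD$, we have $\abs{D_n\tilde u}\le2m$ in $\cD$.
Integrating the second inequality in \eqref{saw1} downward from $\{y^n=Kr\}$, we get
\[
\abs{D\tilde u(y)}\le V+Cm\log\frac{(K+1)r}{y^n-\varphi(y')},\quad\text{and so}\quad\int_\cD\abs{D\tilde u}^2\le Cr^n(m^2+V^2).
\]
The vector field $Z=\abs{D\tilde u}^2e_n-2D_n\tilde u\,D\tilde u$ is divergence free, and in $\cD$ it satisfies
\[
Z\cdot(-D\varphi,1)\ge\tfrac12\abs{D\tilde u}^2-Cm^2
\]
wherever $D\varphi$ exists.
Take $\psi\in C_c^\infty(B(0,2r))$ with $0\le\psi\le1$, $\psi=1$ in $B(0,\frac32r)$, and $\abs{D\psi}\le C/r$.
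For $0<\theta<r/2$, the divergence theorem for $\psi Z$ in $\{y^n>\varphi(y')+\theta\}$ gives
\[
\int_{\abs{y'}<2r}\bigl(\psi\abs{D\tilde u}^2\bigr)(y',\varphi(y')+\theta)\,dy'\le Cr^{n-1}m^2+\frac Cr\int_\cD\abs{D\tilde u}^2\le Cr^{n-1}(m^2+V^2).
\]
The measure $\sigma$ is the $(n-1)$-dimensional Hausdorff measure, so on $F$ it is comparable to $dy'$.
Therefore
\[
\int_F\abs{Du(x+\theta e)-\xi}^2\,d\sigma(x)\le Cr^{n-1}(m^2+V^2).
\]
By \eqref{incone}, $x+\theta e\in\Gamma(x)$ for $x\in F$.
We let $\theta\to0$ and use Fatou's lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}
The proof rests on the following estimate for the mean oscillation of the gradient on the boundary.
We prove it at the end of the section.

\begin{proposition}\label{prop-key}
Let $q>p_0$ and $\varepsilon>0$.
There are $r_\varepsilon>0$ and $C_\varepsilon$ such that if $u\in\cH^q$, $g=\beta\cdot h$, $x_0\in\Sigma$, and $0<r\le r_\varepsilon$, then
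\[
\fint_{\Sigma(x_0,r)}\abs{h-Du(X_{x_0,r})}\le\varepsilon M_qh(z)+C_\varepsilon M_qg(z),\quad\forall z\in\Sigma(x_0,r).
\]
\end{proposition}

The proposition bounds $h^\#_{K_0r}$ pointwise when $K_0r\le r_\varepsilon$.
It also bounds $\abs{\bar h_{x,r}-Du(X_{x,r})}$ at every point of $\Sigma(x,r)$.
Together with Lemma~\ref{lem-fs}, this gives the following, after $\varepsilon$ is renamed.
Let $p_0<q<\ell$, $\kappa\ge1$, and $\varepsilon>0$.
If $r$ is small enough, depending on these numbers, then
\begin{multline}\label{weighted}
\norm{h-Du(X_{x,r})}_{L^\ell(\Sigma(x,r),w)}\\
\le\varepsilon\norm{M_qh}_{L^\ell(\Sigma(x,K_0r),w)}+C(\varepsilon,\kappa)\norm{M_qg}_{L^\ell(\Sigma(x,K_0r),w)}
\end{multline}
for all $u\in\cH^\ell$, all $x\in\Sigma$, and all bounded weights $w$ with $Mw\le\kappa w$.

We derive the theorem from \eqref{weighted} in five steps.

\subsection*{Step 1}
We start with an $L^p$ estimate.
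For continuous fields and exponents close to or larger than $2$, such estimates are due to \cite{Cal85, KP88}.

\begin{lemma}\label{lem-lp}
Let $p_0<p_1\le p<\infty$.
If $u\in\cH^{p_1}$ and $g=\beta\cdot h\in L^p$, then $u\in\cH^p$ and
\[
\norm{N(Du)}_p\le C\norm g_p+C\max_E\abs{Du},
\]
where $E\subset\Omega$ is a finite set independent of $u$.
\end{lemma}
\begin{proof}
Fix $p_0<q<\ell<p_1$.
Let $b=(p/\ell)'$, and let $\kappa$ be twice the norm of $M$ on $L^b$.
For a small $r$, cover $\Sigma$ by finitely many balls $\Sigma(x_i,r)$ such that the overlap of the balls $\Sigma(x_i,K_0r)$ is bounded independently of $r$.
Let $E=\{X_{x_i,r}\}$ and $G=\abs g+\max_E\abs{Du}$.
We sum the $\ell$-th powers of \eqref{weighted} and use the weighted maximal theorem with exponent $\ell/q$.
This gives
\[
\norm h_{L^\ell(\Sigma,w)}\le C\varepsilon\norm h_{L^\ell(\Sigma,w)}+C(\varepsilon)\norm G_{L^\ell(\Sigma,w)}
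\]
for every bounded $w$ with $Mw\le\kappa w$, where $C$ does not depend on $\varepsilon$ or $r$.
The left-hand side is finite, since $w$ is bounded.
We fix $\varepsilon=1/(2C)$ and a corresponding $r$, and obtain
\begin{equation}\label{weighted2}
\int_\Sigma\abs h^\ell w\le C\int_\Sigma G^\ell w.
\end{equation}

We now use the construction of Rubio de Francia \cite{Ru84}.
Given $f\ge0$ with $\norm f_b=1$, let $w=\sum_{j\ge0}\kappa^{-j}M^jf$.
Then $f\le w$, $\norm w_b\le2$, and $Mw\le\kappa w$.
The last inequality also holds for the truncations $\min(w,i)$, $i=1,2,\ldots$.
By \eqref{weighted2} and monotone convergence, $\int\abs h^\ell f\le C\norm G_p^\ell$.
Hence $\norm h_p\le C\norm G_p$ by duality.
Finally, $N(Du)\lesssim M_qh$ by Lemma~\ref{lem-poisson}.
\end{proof}

\subsection*{Step 2}
Let $T=\beta\cdot R^+$, so that $Tf$ is the oblique derivative of $Sf$.
By Lemmas~\ref{lem-layer} and \ref{lem-lp}, for $p_0<p\le2$ we have
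\[
\norm f_p\lesssim\norm{Tf}_p+\max_E\abs{DSf}+\Bigl\lvert\int_\Sigma Sf\Bigr\rvert.
\]
The last two terms involve only finitely many bounded functionals of $f$.
Thus $T$ is semi-Fredholm on $L^p$, by which we mean that it has closed range and finite dimensional kernel.

We claim that $T$ has index zero on $L^2$.
Take $\beta_1\in C_c^\infty(\bR^n;\bR^n)$ with $\beta_1\cdot\nu\ge\mu$ a.e. on $\Sigma$.
For $0\le\theta\le1$, let $\beta_\theta=(1-\theta)\beta+\theta\beta_1$.
Then $\abs{\beta_\theta}\ge\mu$, and $\beta_\theta/\abs{\beta_\theta}$ satisfies Condition~\ref{cond} with another constant $\mu$.
Hence all the operators $\beta_\theta\cdot R^+$ are semi-Fredholm on $L^2$.

The same is true of $(\beta_1+\theta\nu)\cdot R^+$ for $\theta\ge0$.
Indeed, let $u=Sf$ and $g=(\beta_1+\theta\nu)\cdot h$.
Then $(\beta_1\cdot h)(\nu\cdot h)\le\abs g\abs h$, and the Rellich identity \cite{JK81, Ve84} gives
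\[
\mu\int_\Sigma\abs h^2\le2\int_\Sigma(\beta_1\cdot h)(\nu\cdot h)+C\int_\Omega\abs{Du}^2\le2\int_\Sigma\abs g\abs h+C\int_\Omega\abs{Du}^2.
\]
By Lemmas~\ref{lem-poisson} and \ref{lem-layer}, it follows that
\[
\norm f_2\lesssim\norm g_2+\norm{DSf}_{L^2(\Omega)}+\Bigl\lvert\int_\Sigma Sf\Bigr\rvert.
\]
The map $f\mapsto DSf$ is compact from $L^2(\Sigma)$ to $L^2(\Omega)$, by interior estimates and the bound $\int_{\{d<\eta\}}\abs{Du}^2\le C\eta\norm{N(Du)}_2^2$.
This proves the assertion.

The index is constant along continuous paths of semi-Fredholm operators.
For large $\theta$, the operator $\theta^{-1}(\beta_1+\theta\nu)\cdot R^+$ is close to $\nu\cdot R^+$, which has index zero.
The claim follows.

\subsection*{Step 3}
The next lemma replaces the pointwise use of the boundary condition at a minimum point.

\begin{lemma}\label{lem-min}
Let $u\in\cH^2$ and suppose that $g=\beta\cdot h$ is bounded.
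Then $u\in C(\overline\Omega)$.
If $u$ attains its minimum over $\overline\Omega$ at $x_0\in\Sigma$, then
\[
\operatorname*{ess\,sup}_{\Sigma(x_0,\rho)}g\ge0,\quad\forall\rho>0.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-lp}, $u\in\cH^p$ for all $p<\infty$.
Thus $\abs{Du}\lesssim d^{-1/2}$, and $u$ is H\"older continuous in $\overline\Omega$.
In the rest of this proof, constants may depend on $u$ and $x_0$.

Suppose that the second assertion fails.
We may then assume that $u\ge0$, $u(x_0)=0$, and $g\le-2$ a.e. near $x_0$.
Fix $p_0<s<q<2$ and put
\[
\phi(\rho)=1+\left(\fint_{\Sigma(x_0,\rho)}\abs h^2\right)^{1/2},\quad\rho>0.
\]
This function is bounded away from $\rho=0$, and $\rho^{1/2}\phi(\rho)\to0$ as $\rho\to0$ because $h\in L^p$ for all $p<\infty$.
We claim that there are radii $r_i\to0$ (P\'olya peaks of $\phi$) such that
\begin{equation}\label{peak}
\phi(\rho)\le C\max(1,r_i/\rho)^{1/2}\,\phi(r_i),\quad\forall\rho>0.
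\end{equation}
If $\phi$ is bounded, any sequence tending to zero will do, since $\phi\ge1$.
Otherwise, let $r_i$ be a point at which $\phi(\rho)\min(1,i\rho)^{1/2}$ is at least half of its supremum.
Then \eqref{peak} holds with $C=2$.
The suprema tend to infinity, so $\phi(r_i)\to\infty$ and $r_i\to0$.

We write $r=r_i$, $e=e_{x_0,r}$, and $X_0=x_0+Kre$.
Fix $\eta\in(0,1)$.
By \eqref{ray}, for large $i$ the segment $\{x_0+te:\eta r\le t\le Kr\}$ lies in $\Gamma(x_0)$.
Since $\Omega$ is Lipschitz, $x_0$ can be joined to $x_0+\eta re$ by a curve $Y(\theta)$ of length at most $C\eta r$, parametrized by arc length, such that $d(Y(\theta))\gtrsim\theta$.
By \eqref{tail} and \eqref{peak},
\[
\abs{Du(Y(\theta))}\le C\max(1,r/\theta)^{1/2}\phi(r),\quad\text{and hence}\quad u(x_0+\eta re)\le C\eta^{1/2}r\phi(r).
\]
These constants do not depend on $\eta$ or $i$.
For $X$ on the segment, we have
\[
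e\cdot Du(X)=\int_\Sigma gP^X+\int_\Sigma(e-\beta)\cdot h\,P^X.
\]
The first integral is at most $-1$ for large $i$, since $g$ is bounded and harmonic measure concentrates at $x_0$ as $X\to x_0$.
By \eqref{tail}, \eqref{shift}, Lemma~\ref{lem-error}, and \eqref{peak}, the second is at most $C(\eta)\vartheta(r)\phi(r)$.
Integrating along the segment, whose length exceeds $r$, we find
\[
u(X_0)+r\le\bigl(C\eta^{1/2}+C(\eta)\vartheta(r)\bigr)\,r\phi(r).
\]
Since $u$ is nonnegative and harmonic in $B(X_0,c_0Kr)$, we have $\abs{Du(X_0)}\le Cu(X_0)/r$.
As $\eta$ is arbitrary, we conclude that
\begin{equation}\label{small}
\frac{1+\abs{Du(X_0)}}{\phi(r)}\to0\quad\text{as }i\to\infty.
\end{equation}

On the other hand, split $h$ into its restrictions to $\Sigma(x_0,2K_0r)$ and to the complement.
We apply the maximal theorem to the first part and estimate the maximal function of the second part pointwise.
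This gives
\[
\left(\fint_{\Sigma(x_0,K_0r)}(M_qh)^2\right)^{1/2}\le C\sup_{\rho\ge r}\phi(\rho)\le C\phi(r).
\]
Hence \eqref{weighted}, with $\ell=2$ and $w=1$, shows that for every $\varepsilon>0$ and all large $i$,
\[
\phi(r)\le1+\abs{Du(X_0)}+C\varepsilon\phi(r)+C(\varepsilon)\norm g_\infty.
\]
If $C\varepsilon\le\frac12$, this contradicts \eqref{small}.
\end{proof}

\subsection*{Step 4}
We prove part (i) of the theorem.
For $f\in L^2$, define
\[
\cW f=\sum_{j=1}^nD_jS(\beta^jf)\quad\text{in }\bR^n\setminus\Sigma.
\]
This function is harmonic off the support of $f$.
By Lemma~\ref{lem-layer}, we have $T^*f=-\sum_jR_j^-(\beta^jf)$, and the nontangential limits of $\cW f$ are
\begin{equation}\label{jump}
-T^*f\ \text{ from outside},\qquad(\beta\cdot\nu)f-T^*f\ \text{ from inside}.
\end{equation}
Suppose that $T^*f=0$.
Then $f$ is orthogonal to the oblique derivative of every function in $\cH^2$.
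Taking the functions $\Phi(\cdot-Y)$ with $Y\notin\overline\Omega$, we see that
\begin{equation}\label{outside}
T^*f=0\quad\Longrightarrow\quad\cW f=0\ \text{ in }\bR^n\setminus\overline\Omega.
\end{equation}
Suppose in addition that $f=0$ a.e. on a nonempty relatively open set $U\subset\Sigma$.
Then $\cW f$ is harmonic across $U$, so it vanishes in $\Omega$ by analyticity.
By \eqref{jump} and \eqref{oblique}, $f=0$.

Thus the elements of a basis of the finite dimensional space $\ker T^*$ define linearly independent functionals on $C_c(U)$.
Consequently there is $\psi\in C_c(U)$ such that $\psi-1$ is orthogonal to $\ker T^*$.
Since $T$ has closed range, there is $v\in\cH^2$ with
\begin{equation}\label{barrier}
\beta\cdot Dv=\psi-1\quad\text{a.e. on }\Sigma.
\end{equation}
By Lemma~\ref{lem-min}, $v\in C(\overline\Omega)$.

Now let $u\in\cH^p$, $p>p_0$, satisfy $\beta\cdot Du=0$ a.e.
By Lemmas~\ref{lem-lp} and \ref{lem-min}, $u\in\cH^2\cap C(\overline\Omega)$.
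If $u$ is not constant, we may assume that $\min u=0$ and $\max u=1$.
Let $v$ satisfy \eqref{barrier} with $U=\{x\in\Sigma:u(x)>\frac12\}$.
For small $\theta>0$, the harmonic function $u+\theta v$ attains its minimum at a point $x_0\in\Sigma$ with $u(x_0)<\frac12$.
Its oblique derivative is bounded and equals $-\theta$ a.e. near $x_0$.
This contradicts Lemma~\ref{lem-min} and proves (i).

\subsection*{Step 5}
By Step 4, the kernel of $T$ in $L^2$ is one dimensional.
By Step 2, $\ker T^*$ is spanned by one function $k\in L^2$, and the range of $T$ is the orthogonal complement of $k$.
By Lemma~\ref{lem-min}, no bounded function with negative essential supremum belongs to this range.
Hence $\int gk\ne0$ for every bounded $g$ with positive essential infimum.
In particular, we can normalize $k$ by $\int k=1$.
The set of such $g$ is convex, so $\int gk>0$ for all of them, and therefore $k\ge0$.

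Define
\[
\tilde Tf=Tf+\int_\Sigma Sf,\quad\text{so that}\quad\tilde T^*f=T^*f+\Bigl(\int_\Sigma f\Bigr)S1.
\]
If $f\in L^2$ and $\tilde Tf=0$, then integration against $k$ gives $\int Sf=0$ and $Tf=0$.
So $Sf$ is a constant with mean zero, and $f=0$.
Having index zero, $\tilde T$ is invertible on $L^2$.

Let $p_0<p\le2$.
The range of $\tilde T$ in $L^p$ is closed by Step 2 and contains $L^2$, so it is all of $L^p$.
If $f\in L^p$ and $\tilde Tf=0$, then $Sf$ has constant oblique derivative.
Hence $Sf\in\cH^2$ by Lemma~\ref{lem-lp}, $f\in L^2$ by Lemma~\ref{lem-layer}(ii), and $f=0$.
Thus $\tilde T$ is invertible on $L^p$, and $\tilde T^*$ is invertible on $L^{p'}$.
In particular,
\begin{equation}\label{adjoint}
\norm f_{p'}\lesssim\norm{T^*f}_{p'}+\norm f_1,\quad\forall f\in L^{p'}.
\end{equation}
Since $\tilde T^*k=S1$ is bounded and $\tilde T^*$ is injective on $L^2$, we get $k\in L^{p'}$.
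By density, $\int k\,Tf=0$ for all $f\in L^p$, so the compatibility condition is necessary.
Conversely, let $g\in L^p$ satisfy $\int gk=0$, and let $f=\tilde T^{-1}g$.
Integration against $k$ gives $\int Sf=0$.
Hence $u=Sf$ solves \eqref{problem}, and $\norm{N(Du)}_p\lesssim\norm g_p$.

Finally, let $p>2$.
Then $k\in L^2\subset L^{p'}$ and $\cH^p\subset\cH^2$, so the condition is again necessary.
If $g\in L^p$ satisfies it, the solution $u\in\cH^2$ belongs to $\cH^p$ by Lemma~\ref{lem-lp}.
The estimate follows from the same lemma, since $\max_E\abs{Du}\lesssim\norm{N(Du)}_2\lesssim\norm g_p$.
Theorem~\ref{thm-main} is proved, subject to Proposition~\ref{prop-key}.\qed

\subsection*{Proof of Proposition~\ref{prop-key}}
Fix $s\in(p_0,q)$, and let $L>K$ and $\Theta>1$ be large numbers to be chosen.
We write $o(1)$ for quantities which tend to zero as $r\to0$, uniformly in $u$, $x_0$, and $z$.
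Put
\[
e=e_{x_0,r},\quad X_0=X_{x_0,r},\quad\xi=Du(X_0),\quad v=e\cdot Du,\quad\lambda=M_qh(z),\quad\tau_0=\tau(v;x_0,r).
\]
We may assume that $\lambda<\infty$.
On $\Sigma$ we have $v=g+(e-\beta)\cdot h$.
Every ball $\Sigma(x_0,\rho)$ with $\rho\ge r$ contains $z$, so Lemma~\ref{lem-error} gives
\begin{equation}\label{key1}
\tau_0\le CM_qg(z)+o(1)\lambda.
\end{equation}

We first estimate the oscillation of $Du$ near $X_0$.
Let $r$ be so small that \eqref{ray} holds.
By \eqref{incone}, \eqref{tail}, and \eqref{shift},
\[
\abs{Du}\le C\lambda,\quad\abs v\le C(L)\tau_0\quad\text{in }B(x_0+te,\tfrac12c_0t),\quad Kr\le t\le Lr.
\]
In particular, $\abs\xi\le C\lambda$.
Let $Y\in B(X_0,2r)$.
For $Kr\le t\le Lr$, the point $Y+(t-Kr)e$ lies in $B(x_0+te,\frac14c_0t)$.
We apply the interior estimates for harmonic functions to the right-hand side of
\[
D^2u(Y)=D^2u\bigl(Y+(L-K)re\bigr)-\int_0^{(L-K)r}D^2v(Y+\theta e)\,d\theta
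\]
and obtain $r\abs{D^2u(Y)}\le C\lambda/L+C(L)\tau_0$.
Therefore
\begin{equation}\label{key2}
\sup_{B(X_0,2r)}\abs{Du-\xi}\le C\lambda/L+C(L)\tau_0.
\end{equation}

Next, we remove from $\Sigma(x_0,r)$ the sets
\[
E_1=\bigl\{M\bigl(\abs{\beta-e}1_{\Sigma(x_0,(2K+3)r)}\bigr)>\delta_0\bigr\},\qquad E_2=\bigl\{M_s\bigl(v1_{\Sigma(x_0,2r)}\bigr)>\Theta\tau_0\bigr\},
\]
and call the remainder $F_0$.
By the weak type $(1,1)$ inequality for $M$, \eqref{frozen}, and the definition of $\tau_0$,
\begin{equation}\label{key3}
\sigma(E_1\cup E_2)\le\bigl(o(1)+C\Theta^{-s}\bigr)r^{n-1}.
\end{equation}
Let $x\in F_0$ and $0<t\le(K+1)r$.
Since $x\notin E_1$, Lemma~\ref{lem-geom} gives $B(x+te,c_0t)\subset\Omega$.
If $X\in B(x+te,\frac12c_0t)$, then $\rho=\abs{X-x}\le2(K+1)r$, and $\abs{v(X)}\lesssim\tau(v;x,\rho)$ by \eqref{incone} and \eqref{tail}.
In the sum defining $\tau(v;x,\rho)$, the terms with $2^j\rho\le r$ contribute at most $C\Theta\tau_0$, because $x\notin E_2$.
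The other terms contribute at most $\tau(v;x,\rho')$, where $\rho'$ is the first of the numbers $2^j\rho$ exceeding $r$.
As $r<\rho'\le2(K+1)r$, this is at most $C\tau_0$ by \eqref{shift}.

Thus Lemma~\ref{lem-saw} applies, with $m=C\Theta\tau_0$, to every nonempty compact subset of $F_0$.
By inner regularity and \eqref{key2},
\[
r^{1-n}\int_{F_0}\abs{h-\xi}\le C\Theta\tau_0+C\lambda/L+C(L)\tau_0.
\]
On $\Sigma(x_0,r)\setminus F_0$ we use H\"older's inequality, \eqref{key3}, and $\abs\xi\le C\lambda$.
Together with \eqref{key1}, this yields
\begin{multline*}
\fint_{\Sigma(x_0,r)}\abs{h-\xi}\le C\Bigl(L^{-1}+\bigl(\Theta^{-s}+o(1)\bigr)^{1-1/q}\Bigr)\lambda\\
+C(L,\Theta)\bigl(M_qg(z)+o(1)\lambda\bigr).
\end{multline*}
It remains to choose $L$ and $\Theta$ large, and then $r_\varepsilon$ small.\qed

\section{Proof of Theorem~\ref{thm-weight}}\label{sec-weight}
By H\"older's inequality, it is enough to consider $p_0<p\le2$.
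Let $W=\cW k$.
By \eqref{outside}, $W=0$ outside $\overline\Omega$.
By \eqref{jump} and Lemma~\ref{lem-poisson}(i),
\begin{equation}\label{Wpos}
W(X)=\int_\Sigma(\beta\cdot\nu)kP^X\ge\mu\int_\Sigma kP^X>0,\quad\forall X\in\Omega.
\end{equation}
Fix $x\in\Sigma$.
For $0<r\le r_*$, write $A_r=A_r(x)$, $\bar k_r=\bar k_{x,r}$, and
\[
\phi(r)=\left(\fint_{\Sigma(x,r)}k^{p'}\right)^{1/p'}.
\]
We shall show that $\phi(r)$ and $\bar k_r$ are both comparable to $W(A_r)$.

\subsection*{Step 1}
Let $k_1=k1_{\Sigma(x,8r)}$ and $H=\cW(k-k_1)$.
The function $H$ is harmonic in the whole ball $B(x,8r)$, and $H=W-\cW k_1$ off $\Sigma$.
Since $\abs{D\Phi(X)}\lesssim\abs X^{1-n}$, we have
\[
\fint_{B(x,8r)}\abs{\cW k_1}\,dX+\abs{\cW k_1(A_r)}+\abs{\cW k_1(A_r^-(x))}\le C\bar k_{8r}.
\]
As $W\ge0$, the mean value property gives $H\ge-C\bar k_{8r}$ in $B(x,4r)$.
As $W(A_r^-(x))=0$, we also have $H(A_r^-(x))\le C\bar k_{8r}$.
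Harnack's inequality for $H+C\bar k_{8r}$ now shows that
\begin{equation}\label{Hbound}
\sup_{B(x,2r)}\abs H\le C\bar k_{8r},\quad\text{and hence}\quad W(A_r)\le C\bar k_{8r}.
\end{equation}

\subsection*{Step 2}
Take $\psi\in C_c^\infty(B(x,2r))$ with $0\le\psi\le1$, $\psi=1$ in $B(x,r)$, and $\abs{D\psi}\le C/r$.
By \eqref{jump}, on $\Sigma(x,2r)$ we have $T^*k_1=-T^*(k-k_1)=H$.
Since $\psi k=\psi k_1$, it follows that
\[
T^*(\psi k)=[T^*,\psi]k_1+\psi H.
\]
The commutator has a kernel bounded by $C\abs{\psi(y)-\psi(z)}\abs{y-z}^{1-n}$.
Thus
\[
\abs{[T^*,\psi]k_1(y)}\lesssim
\begin{cases}
\displaystyle r^{-1}\int_\Sigma\abs{y-z}^{2-n}k_1(z)\,d\sigma(z)&\text{if }y\in\Sigma(x,16r),\\[8pt]
\abs{y-x}^{1-n}\,r^{n-1}\bar k_{8r}&\text{otherwise}.
\end{cases}
\]
Define $q\in(1,p')$ by $1/q=1/p'+1/n$.
The kernel $\abs{y-z}^{2-n}$ belongs to $L^{n/(n-1)}(\Sigma)$ in each variable.
We use Young's inequality on $\Sigma(x,16r)$, direct integration on the complement, and \eqref{Hbound}, and obtain
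\[
\norm{T^*(\psi k)}_{p'}\le Cr^{(n-1)/p'}\left(\fint_{\Sigma(x,8r)}k^q\right)^{1/q}.
\]
The quantity $\norm{\psi k}_1\le Cr^{n-1}\bar k_{8r}$ has the same bound.
Hence \eqref{adjoint} gives
\begin{equation}\label{weakRH}
\phi(r)\le C\left(\fint_{\Sigma(x,8r)}k^q\right)^{1/q}.
\end{equation}

\subsection*{Step 3}
Let $r\le r_*/8$ and $E=\{y\in\Sigma(x,8r):k(y)>\Theta W(A_r)\}$.
By \eqref{Wpos}, $\int_EP^{A_r}\le1/(\mu\Theta)$.
Given $\varepsilon>0$, Lemma~\ref{lem-poisson}(iii) provides $\Theta=\Theta(\varepsilon)$ such that $\sigma(E)\le\varepsilon\,\sigma(\Sigma(x,8r))$.
By \eqref{weakRH} and H\"older's inequality on $E$,
\[
\phi(r)\le C\Theta W(A_r)+C\varepsilon^{1/n}\phi(8r).
\]
We have $W(A_{8r})\simeq W(A_r)$ by Harnack's inequality.
So, if $\varepsilon$ is small enough, the ratio $Q(r)=\phi(r)/W(A_r)$ satisfies
\[
Q(r)\le C+\tfrac12Q(8r),\quad0<r\le r_*/8.
\]
For $r_*/8\le r\le r_*$, the ratio is bounded uniformly in $x$, since $k\in L^{p'}$ and $W>0$ in $\Omega$.
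By iteration, $Q$ is bounded on $(0,r_*]$.
Combining this with \eqref{Hbound}, we get
\[
\bar k_r\le\phi(r)\lesssim W(A_r)\lesssim W(A_{r/8})\lesssim\bar k_r.
\]
This proves the reverse H\"older inequality.
It also shows that $\bar k_r\simeq W(A_r)>0$, which gives the doubling property by Harnack's inequality.

If $k$ vanished on a set of positive measure, then at a density point $x$ of that set H\"older's inequality would give $\bar k_r/\phi(r)\to0$ as $r\to0$.
This contradicts the last display.
Hence $k>0$ a.e., and Theorem~\ref{thm-weight} is proved.\qed

\subsection*{Proof of Corollary~\ref{cor-sign}}
The function $g=\beta\cdot Du$ is nonnegative, and $\int gk=0$ by Theorem~\ref{thm-main}(ii).
Since $k>0$ a.e., we have $g=0$, and Theorem~\ref{thm-main}(i) applies.\qed

\section{Proof of Theorem~\ref{thm-sharp}}\label{sec-sharp}
Since $p_0<2$, we may assume that $1<p<2$.
By Lemma~\ref{lem-layer}(ii), the hypotheses say that $T$ has a one dimensional kernel and a one dimensional cokernel on $L^p$.
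Hence $T^*$ is Fredholm of index zero on $L^{p'}$.
It is also Fredholm of index zero on $L^2$, by Section~\ref{sec-main}.
Let $J=-\beta\cdot R^-$.
Then
\[
J-T^*=\sum_{j=1}^n[R_j,\beta^j]
\]
is compact on both spaces by Lemma~\ref{lem-layer}(iii).
So $J$ is Fredholm of index zero on $L^2$ and on $L^{p'}$.

The kernel of $J$ in $L^{p'}$ is contained in its kernel in $L^2$, while the kernel of $J^*$ in $L^2$ is contained in its kernel in $L^p$.
Since the two indices agree, both inclusions are equalities.
Suppose that $f\in L^2$ and $Jf\in L^{p'}$.
Then $Jf$ annihilates the kernel of $J^*$ in $L^p$, so $Jf=Jf_1$ for some $f_1\in L^{p'}$.
The difference $f-f_1$ lies in the kernel of $J$, and hence in $L^{p'}$.
Therefore $f\in L^{p'}$.
As $J$ has closed range and finite dimensional kernel in $L^{p'}$, we also have
\begin{equation}\label{Jest}
\norm f_{p'}\lesssim\norm{Jf}_{p'}+\norm f_1.
\end{equation}

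We apply this to $f=P^X$, which belongs to $L^2$ because $p_0<2$.
For $Y\notin\overline\Omega$, the function $\Phi(Y-\cdot)$ is harmonic near $\overline\Omega$, and so $SP^X(Y)=\Phi(Y-X)$.
Differentiating in $Y$ and passing to the boundary, we find that
\[
JP^X=-\beta\cdot D\Phi(\cdot-X)\quad\text{a.e. on }\Sigma.
\]
This function is bounded, and \eqref{Jest} gives
\[
\norm{P^X}_{p'}\lesssim\left(\int_\Sigma\abs{y-X}^{(1-n)p'}\,d\sigma(y)\right)^{1/p'}+1\lesssim d(X)^{-(n-1)/p}.
\]
This is \eqref{Ds} with $s=p$.
Hence $p>p_0$.\qed

\begin{thebibliography}{99}
\bibitem{Bo67} J.-M. Bony, \emph{Principe du maximum dans les espaces de Sobolev}, C. R. Acad. Sci. Paris S\'er. A \textbf{265} (1967), 333--336.

\bibitem{Br89} R. M. Brown, \emph{The oblique derivative problem for the heat equation in Lipschitz cylinders}, Proc. Amer. Math. Soc. \textbf{107} (1989), 237--250.

\bibitem{Cal85} A. P. Calder\'on, \emph{Boundary value problems for the Laplace equation in Lipschitzian domains}, Recent Progress in Fourier Analysis, North-Holland Math. Stud. 111, 1985, 33--48.

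\bibitem{CMM82} R. R. Coifman, A. McIntosh, and Y. Meyer, \emph{L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes}, Ann. of Math. \textbf{116} (1982), 361--387.

\bibitem{Da77} B. E. J. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. \textbf{65} (1977), 275--288.

\bibitem{Da79} B. E. J. Dahlberg, \emph{On the Poisson integral for Lipschitz and $C^1$-domains}, Studia Math. \textbf{66} (1979), 13--24.

\bibitem{DK18} H. Dong and D. Kim, \emph{On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5081--5130.

\bibitem{DK17} H. Dong and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations \textbf{42} (2017), 417--435.

\bibitem{DLK20} H. Dong, J. Lee, and S. Kim, \emph{On conormal and oblique derivative problem for elliptic equations with Dini mean oscillation coefficients}, Indiana Univ. Math. J. \textbf{69} (2020), 1815--1853.

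\bibitem{DL18} H. Dong and Z. Li, \emph{On the $W^2_p$ estimate for oblique derivative problem in Lipschitz domains}, arXiv:1808.02124.

\bibitem{FS72} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{HMT10} S. Hofmann, M. Mitrea, and M. Taylor, \emph{Singular integrals and elliptic boundary problems on regular Semmes--Kenig--Toro domains}, Int. Math. Res. Not. (2010), no. 14, 2567--2865.

\bibitem{HMT15} S. Hofmann, M. Mitrea, and M. Taylor, \emph{Symbol calculus for operators of layer potential type on Lipschitz surfaces with VMO normals, and related pseudodifferential operator calculus}, Anal. PDE \textbf{8} (2015), 115--181.

\bibitem{JK81} D. S. Jerison and C. E. Kenig, \emph{The Neumann problem on Lipschitz domains}, Bull. Amer. Math. Soc. \textbf{4} (1981), 203--207.

\bibitem{JK82} D. S. Jerison and C. E. Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. \textbf{46} (1982), 80--147.

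\bibitem{Ke94} C. E. Kenig, \emph{Harmonic Analysis Techniques for Second Order Elliptic Boundary Value Problems}, CBMS Regional Conf. Ser. in Math. 83, Amer. Math. Soc., 1994.

\bibitem{KP88} C. E. Kenig and J. Pipher, \emph{The oblique derivative problem on Lipschitz domains with $L^p$ data}, Amer. J. Math. \textbf{110} (1988), 715--737.

\bibitem{Kr07} N. V. Krylov, \emph{Parabolic and elliptic equations with VMO coefficients}, Comm. Partial Differential Equations \textbf{32} (2007), 453--475.

\bibitem{Li87} G. M. Lieberman, \emph{Oblique derivative problems in Lipschitz domains. I}, Boll. Un. Mat. Ital. B (7) \textbf{1} (1987), 1185--1210.

\bibitem{Li99} G. M. Lieberman, \emph{Nonuniqueness for some linear oblique derivative problems for elliptic equations}, Comment. Math. Univ. Carolin. \textbf{40} (1999), 477--481.

\bibitem{Mi97} D. Mitrea, \emph{The method of layer potentials for non-smooth domains with arbitrary topology}, Integral Equations Operator Theory \textbf{29} (1997), 320--338.

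\bibitem{Na83} N. S. Nadirashvili, \emph{On the question of the uniqueness of the solution of the second boundary value problem for second-order elliptic equations}, Mat. Sb. \textbf{122(164)} (1983), 341--359.

\bibitem{Pi87} J. Pipher, \emph{Oblique derivative problems for the Laplacian in Lipschitz domains}, Rev. Mat. Iberoam. \textbf{3} (1987), 455--472.

\bibitem{Ru84} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem{Sa95} M. V. Safonov, \emph{On the oblique derivative problem for second order elliptic equations}, Comm. Partial Differential Equations \textbf{20} (1995), 1349--1367.

\bibitem{Se91} S. Semmes, \emph{Chord-arc surfaces with small constant. I}, Adv. Math. \textbf{85} (1991), 198--223.

\bibitem{St70} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

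\bibitem{Uc78} A. Uchiyama, \emph{On the compactness of operators of Hankel type}, T\^ohoku Math. J. \textbf{30} (1978), 163--171.

\bibitem{Ve84} G. C. Verchota, \emph{Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains}, J. Funct. Anal. \textbf{59} (1984), 572--611.

\bibitem{Ve07a} G. C. Verchota, \emph{Nonvariational layer potentials with respect to H\"older continuous vector fields}, Rev. Mat. Iberoam. \textbf{23} (2007), 201--212.

\bibitem{Ve07b} G. C. Verchota, \emph{Counterexamples and uniqueness for $L^p(\partial\Omega)$ oblique derivative problems}, J. Funct. Anal. \textbf{245} (2007), 413--437.
\end{thebibliography}

\end{document}
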